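# Every closed set is a KMS spectrum: a short proof of the Christensen–Vaes theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Vaes constructed minimal actions of wreath products and of the free group $\mathbb F_\infty$ whose cocycles realize all closed subsets of $\mathbb R$ as KMS spectra, with unique KMS states. We give a short, self-contained proof of their full theorem. An elementary integral makes the underlying nonlinear approximation problem linear, and the weak law of large numbers solves the linear problem.

## 1. Introduction

Let a countable group $G$ act by homeomorphisms on a compact metrizable space $X$. A *cocycle* is a continuous map $\Omega:G\times X\to\mathbb R$ with $\Omega(gh,x)=\Omega(g,hx)+\Omega(h,x)$. It defines a flow on $C(X)\rtimes_r G$ by
$$\alpha_t(fU_g)=fU_g\,e^{-it\Omega(g,\cdot)}.$$
The *KMS spectrum* of $\Omega$ is the set of $\beta\in\mathbb R$ for which this flow has a $\beta$-KMS state. We prove the main theorem of [CV], Theorem B there, with its first part in the more precise form of their Theorem 4.1.

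**Theorem (Christensen–Vaes).**

1. *Let $\Lambda_1,\Lambda_2,\dots$ be nontrivial finite groups, $\Lambda=\bigoplus_n\Lambda_n$ and $X=\prod_n\Lambda_n$. The natural action of $\Lambda\wr\mathbb Z$ on $X^{\mathbb Z}$ is minimal, uniquely ergodic and topologically free. For every closed $K\subset\mathbb R$ with $0\in K$, it has a cocycle with KMS spectrum $K$ and a unique $\beta$-KMS state for each $\beta\in K$.*

2. *There is a free minimal action of $\mathbb F_\infty$ on the Cantor set with the following property. For every closed $K\subset\mathbb R$ with $0\notin K$, it has a cocycle with KMS spectrum $K$ and a unique $\beta$-KMS state for each $\beta\in K$.*

### Previous work

Bratteli, Elliott and Herman [BEH] realized each closed set as the KMS spectrum of a flow on a simple C\*-algebra built from that set. Thomsen [T], Elliott–Thomsen [ET], Elliott–Sato–Thomsen [EST] and Neagu [Nea] realized spectra, and whole bundles of KMS simplices, on prescribed algebras. These constructions use classification theory, and they do not provide cocycles for a fixed group action. To my knowledge, the only previous proof of the Theorem is that of [CV].

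That proof reduces the problem to prescribing a level set of a function $\beta\mapsto\int e^{\beta H}dm_\beta$, where $m_\beta$ is a conformal measure. Most of the work is in Lemmas 4.3–4.6 of [CV], which consist of:

- a Hahn–Banach density theorem for quotients of exponential sums;
- an adjustment of the number of terms in these sums to the orders $|\Lambda_n|$;
- an infinite product expansion with inductive error bounds;
- a further construction of two functions for the case $0\notin K$.

### What is new

The statement is not new. The contribution is a simpler proof, in which those four lemmas are replaced by Lemma 3 and Proposition 4 below.

We take $H=\chi(s+f)$, where $\chi$ truncates to $[-1,1]$ and $s$ is a uniform random variable independent of $f$. Then $\int e^{\beta H}dm_\beta$ is *exactly an affine function* of $\int f\,dm_\beta$. The latter can be any continuous function of $\beta\in[-\infty,\infty]$, by Bernstein's probabilistic proof of the Weierstrass theorem. The measures $m_\beta$ are explicit and do not depend on $K$, and one formula serves both parts of the Theorem.

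The free group construction also becomes shorter. It uses one shift space instead of two. The fact that $v^{k!}\to e$ in a profinite group replaces the $p$-adic and word computations of [CV, Lemmas 4.11–4.12].

We keep three dynamical ideas from [CV]: different potentials on the two halves of $\mathbb Z$, coupling the shift to a map that rescales measure, and a compact group factor that forces freeness. No result of [CV] is assumed.

## 2. Conformal measures

This section is standard (see [R], [Nes], [CV, §2]), and we include the proofs for completeness. A Borel probability measure $\mu$ on $X$ is *$\beta$-conformal* if
$$\mu(gB)=\int_B e^{\beta\Omega(g,x)}\,d\mu(x)\tag{1}$$
for all $g\in G$ and all Borel sets $B$. Equivalently, $\int f\,d\mu=\int (f\circ g)\,e^{\beta\Omega(g,\cdot)}d\mu$ for all $g\in G$ and $f\in C(X)$. By the cocycle identity, it suffices to check (1) on generators of $G$. We call $\mu$ *essentially free* if $\mu(\operatorname{Fix}g)=0$ for all $g\ne e$.

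**Lemma 1.** *The restrictions of $\beta$-KMS states to $C(X)$ are exactly the $\beta$-conformal measures. An essentially free $\beta$-conformal measure is the restriction of only one $\beta$-KMS state.*

*Proof.* A state $\rho$ is $\beta$-KMS if and only if $\rho(AB)=\rho(B\alpha_{i\beta}(A))$ for all $A=fU_g$ and $B=f'U_h$. For $h=g^{-1}$, this says exactly that $\rho|_{C(X)}$ is $\beta$-conformal. For $h\neq g^{-1}$, both sides vanish if $\rho=\mu\circ E$, where $E$ is the canonical conditional expectation onto $C(X)$. This proves the first claim.

Let $\rho$ be a KMS state whose restriction $\mu$ is essentially free, and let $g\neq e$. If $f\ge0$ and $g$ moves the support of $f$ off itself, then $\rho(fU_g)=\rho(f^{1/2}U_gf^{1/2})=0$. By a partition of unity, $\rho(fU_g)=0$ for all $f\in C_c(X\setminus\operatorname{Fix}g)$. These functions are dense in $L^2(\mu)$, and Cauchy–Schwarz gives $|\rho(fU_g)|\le\|f\|_{L^2(\mu)}$ for every $f\in C(X)$. Hence $\rho(fU_g)=0$ for all $f$, and $\rho=\mu\circ E$. ∎

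**Lemma 2.** *Suppose that $\mu$ is the unique $\beta$-conformal measure for $(G\curvearrowright X,\Omega)$.*

(a) *If $H:X\to\mathbb R$ is continuous, the cocycle $\Omega(g,x)+H(gx)-H(x)$ has the unique $\beta$-conformal measure $e^{\beta H}\mu\big/\!\int e^{\beta H}d\mu$.*

(b) *Let $X'$ be compact metrizable, and let $G$ act on the first coordinate of $X\times X'$, with cocycle $\Omega(g,x)$. The $\beta$-conformal measures are exactly the products $\mu\times\mu'$, with $\mu'$ a probability measure.*

(c) *If countably many systems $(G_i\curvearrowright X_i,\Omega_i)$ have unique $\beta$-conformal measures $\mu_i$, then $\prod_i\mu_i$ is the unique one for $(\bigoplus_i G_i\curvearrowright\prod_i X_i,\ \sum_i\Omega_i)$.*

*Proof.* (a) Multiplication by $e^{\beta H}$ is a bijection between the finite measures satisfying (1) for the two cocycles.

(b) Such products are conformal. If $\eta$ is conformal and $B'\subset X'$ is Borel, then $B\mapsto\eta(B\times B')$ satisfies (1), so it equals $\eta(X\times B')\,\mu$.

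(c) By (b), a measure is conformal exactly when, for every $i$, the $i$-th coordinate has law $\mu_i$ and is independent of the family of all other coordinates. ∎

We also use that a dense subgroup of a compact metrizable group acts on it freely and minimally by left translation. The stabilizer of a measure is closed, so Haar measure is the only invariant probability measure. In other words, it is the unique $\beta$-conformal measure for the zero cocycle.

## 3. Prescribing a ratio of partition functions

From now on $\Lambda\subset X$ are as in part 1 of the Theorem. All functions in this section are real valued, and $\|\cdot\|$ is the supremum norm.

Split the index set of $(\Lambda_n)$ into infinitely many infinite sets. This gives $X=\prod_{j\ge0}X_j$ and $\Lambda=\bigoplus_{j\ge0}L_j$, where $X_j$ is an infinite product of nontrivial finite groups and $L_j$ is dense in $X_j$.

Each $X_j$ has a continuous function $t_j:X_j\to[0,1]$ that is uniformly distributed under Haar measure. Indeed, if its factors have orders $d_1,d_2,\dots$, label the elements of the $i$-th factor by $0,\dots,d_i-1$ and take the mixed-radix expansion $\sum_i x_i/(d_1\cdots d_i)$.

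View the $t_j$ as functions on $X$ and define a cocycle for $\Lambda\curvearrowright X$ by the finite sum
$$\omega(\lambda,x)=\sum_{j\ge1}\bigl(t_j(\lambda x)-t_j(x)\bigr).$$
Note that $j=0$ is omitted. By Lemma 2(a) and (c), $\omega$ has a unique $\beta$-conformal measure $m_\beta$ for each $\beta\in\mathbb R$. Under $m_\beta$, the variables $t_0,t_1,t_2,\dots$ are independent, $t_0$ is uniform, and each of $t_1,t_2,\dots$ has the law
$$d\nu_\beta(t)=\frac{e^{\beta t}\,dt}{\int_0^1e^{\beta s}\,ds}\qquad\text{on }[0,1].$$

Put $\overline{\mathbb R}=[-\infty,\infty]$, $\nu_{-\infty}=\delta_0$ and $\nu_{\infty}=\delta_1$. Then $\beta\mapsto\nu_\beta$ is weak\* continuous on $\overline{\mathbb R}$.

**Lemma 3.** *For every $r\in C(\overline{\mathbb R})$ there is $f\in C([0,1]^{\mathbb N})$ with $\|f\|\le2\|r\|$ and $\int f\,d\nu_\beta^{\mathbb N}=r(\beta)$ for all $\beta$.*

*Proof.* Write $Tf(\beta)=\int f\,d\nu_\beta^{\mathbb N}$. Since $\beta\mapsto\nu_\beta^{\mathbb N}$ is weak\* continuous, $T$ is a linear contraction into $C(\overline{\mathbb R})$.

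Let $p(\beta)$ be the mean of $\nu_\beta$. On $\mathbb R$, its derivative is the variance of $\nu_\beta$, which is positive. So $p:\overline{\mathbb R}\to[0,1]$ is a homeomorphism. Put $R=r\circ p^{-1}$ and
$$F_n(t_1,t_2,\dots)=R\Bigl(\frac{t_1+\dots+t_n}{n}\Bigr).$$
Under $\nu_\beta^{\mathbb N}$, the average has mean $p(\beta)$ and variance at most $1/n$. By Chebyshev's inequality, for every $\delta>0$,
$$\|TF_n-r\|\le\sup_{|s-s'|\le\delta}|R(s)-R(s')|+\frac{2\|r\|}{n\delta^2}.$$
Thus $TF_n\to r$ uniformly. In particular there is $f_0$ with $\|f_0\|\le\|r\|$ and $\|r-Tf_0\|\le\|r\|/2$.

Repeat this with $r-Tf_0$ in place of $r$, and so on. We get functions $f_i$ with $\|f_i\|\le2^{-i}\|r\|$ and $T(f_0+\dots+f_i)\to r$. Take $f=\sum_i f_i$. ∎

The approximation step is Bernstein's (see [F, Ch. VII]). Iterating on the remainder is familiar from the Tietze extension theorem, and a similar combination underlies the Bernoulli factory of Keane and O'Brien [KO].

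**Proposition 4.** *Let $K\subset\mathbb R$ be closed. There are $H_+,H_-\in C(X)$ such that, with*
$$Z_\pm(\beta)=\int e^{\beta H_\pm}\,dm_\beta,\qquad\varphi(\beta)=\frac{Z_+(\beta)}{Z_-(\beta)}\qquad(\beta\in\mathbb R),$$
*we have $K=\varphi^{-1}(1)$ if $0\in K$, and $K=\varphi^{-1}(2)$ if $0\notin K$.*

*Proof.* Let $\chi(s)=\max(-1,\min(1,s))$ and $w(b)=\coth b+1/b$. For $|c|\le1$ and $b\ne0$,
$$\frac14\int_{-2}^{2}e^{b\chi(s+c)}\,ds=\frac14\Bigl((1-c)e^{-b}+\frac{2\sinh b}{b}+(1+c)e^{b}\Bigr)=\frac{\sinh b}{2}\,\bigl(w(b)+c\bigr).\tag{2}$$
The point is that this is affine in $c$.

Let $a>0$ and $r\in C(\overline{\mathbb R})$ with $\|r\|\le1/2$, both to be chosen below. Take $f$ from Lemma 3, so that $\|f\|\le1$, and put
$$H_\pm=a\,\chi\bigl(4t_0-2\pm f(t_1,t_2,\dots)\bigr).$$
Integrate first over $t_0$, using (2), and then over $t_1,t_2,\dots$. For $\beta\neq0$ this gives $Z_\pm(\beta)=\frac12\sinh(a\beta)\,\bigl(w(a\beta)\pm r(\beta)\bigr)$. Hence
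$$\varphi(0)=1,\qquad\varphi(\beta)=\frac{w(a\beta)+r(\beta)}{w(a\beta)-r(\beta)}\quad(\beta\ne0).\tag{3}$$

*Case $0\in K$.* Take $a=1$ and $r(\beta)=\operatorname{dist}(\beta,K)/(1+\beta^2)$. Since $\operatorname{dist}(\beta,K)\le|\beta|$, this function tends to $0$ at $\pm\infty$ and is at most $1/2$. By (3), $\varphi^{-1}(1)=K$.

*Case $0\notin K$.* Take $a$ so large that $J=[-4/a,4/a]$ is disjoint from $K$. Choose a continuous $\psi:\overline{\mathbb R}\to[0,1]$ that vanishes on $J$ and equals $1$ exactly on the closed set $K\cup\{\pm\infty\}$. Put $r=0$ on $J$ and $r(\beta)=\psi(\beta)\,w(a\beta)/3$ elsewhere, with $w(\pm\infty)=\pm1$. Then $r$ is continuous, and $\|r\|\le1/2$ because $|w(b)|\le1+2/|b|$. By (3),
$$\varphi=\frac{3+\psi}{3-\psi}\quad\text{on }\mathbb R,$$
so $\varphi^{-1}(2)=K$. ∎

## 4. Wreath products

Let $Y=X^{\mathbb Z}$ and $N=\bigoplus_{\mathbb Z}\Lambda$, and let $\sigma$ be the shift, $(\sigma y)_{n+1}=y_n$. The elements of $\Gamma=\Lambda\wr\mathbb Z$ are the products $g=\sigma^k\lambda$ with $k\in\mathbb Z$ and $\lambda\in N$. They act on $Y$ by $(gy)_{n+k}=\lambda_ny_n$.

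Let $K\subset\mathbb R$ be any closed set, and take $H_\pm$, $Z_\pm$ and $\varphi$ from Proposition 4. Put $h_n=H_+$ for $n\le0$ and $h_n=H_-$ for $n>0$. Define
$$\Omega(\sigma^k\lambda,y)=\sum_{n\in\mathbb Z}\bigl[\omega(\lambda_n,y_n)+h_{n+k}(\lambda_ny_n)-h_n(y_n)\bigr].\tag{4}$$
For fixed $\sigma^k\lambda$, all but finitely many terms vanish identically, so $\Omega$ is continuous. It is a cocycle: for $g=\sigma^k\lambda$, the $n$-th term of $\Omega(g,y)$ and the $(n+k)$-th term of $\Omega(g',gy)$ add up to the $n$-th term of $\Omega(g'g,y)$.

By Lemma 2(a) and (c), the restriction of $\Omega$ to $N$ has the unique $\beta$-conformal measure
$$\mu_\beta=\prod_{n\le0}m_\beta^+\times\prod_{n>0}m_\beta^-,\qquad m_\beta^\pm=\frac{e^{\beta H_\pm}\,m_\beta}{Z_\pm(\beta)}.$$
The measure $B\mapsto\mu_\beta(\sigma B)$ is the same product, except that its factor at $n=0$ is $m_\beta^-$. Its density with respect to $\mu_\beta$ is therefore
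$$\varphi(\beta)\,e^{\beta(H_-(y_0)-H_+(y_0))}=\varphi(\beta)\,e^{\beta\Omega(\sigma,y)}.$$
By the chain rule,
$$\mu_\beta(\sigma^kB)=\varphi(\beta)^k\int_Be^{\beta\Omega(\sigma^k,y)}\,d\mu_\beta(y)\qquad(k\in\mathbb Z).\tag{5}$$

**Proof of part 1.** Suppose $0\in K$. The only candidate for a $\beta$-conformal measure for $\Gamma$ is $\mu_\beta$. By (5), it is conformal exactly when $\varphi(\beta)=1$, that is, when $\beta\in K$.

Each $\mu_\beta$ is essentially free. Indeed, a nontrivial element of $N$ has no fixed point. If $k\neq0$, a fixed point of $\sigma^k\lambda$ satisfies $y_k=\lambda_0y_0$. This has probability zero, since $y_0$ and $y_k$ are independent and $m_\beta$ has no atoms (as $t_0$ is uniform). By Lemma 1, the KMS spectrum is $K$ and the KMS states are unique.

The measure $\mu_0$ is the Haar measure of $Y$. It is essentially free and has full support, so the action is topologically free. It is also $\Gamma$-invariant, and $N$ is dense in $Y$, so the action is minimal and uniquely ergodic. ∎

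## 5. The free group

**A compact group.** The free group $\mathbb F_2=\langle u,v\rangle$ is residually finite, so it embeds in its profinite completion, which is a compact metrizable group. The elements $g_n=v^nuv^{-n}$, $n\in\mathbb Z$, freely generate a copy of $\mathbb F_\infty$. Let $C$ be its closure. As $k\to\infty$ we have $v^{k!}\to e$, and so $g_{n+k!}\to g_n$. Hence *the $g_n$ with $n>0$ already generate a dense subgroup of $C$.*

**The action.** Use the notation of Section 4 with every $\Lambda_n=\mathbb Z/2\mathbb Z$, so that $X=\{0,1\}^{\mathbb N}$. Define an involution of $X$ by
$$\tau(0\xi)=10\xi,\qquad\tau(10\xi)=0\xi,\qquad\tau(11\xi)=11\xi,$$
and let $\kappa:X\to\mathbb Z$ equal $1$, $-1$, $0$ on the sequences beginning with $0$, $10$, $11$ respectively. Write $m_X$ and $m_C$ for the Haar measures. Then
$$m_X(\tau B)=\int_B2^{-\kappa(x)}\,dm_X(x).\tag{6}$$

Enumerate the dense subgroup $\Lambda\times N$ of $X\times Y$ as $(\ell_n,\gamma_n)_{n<0}$. Let $\mathbb F_\infty$ act on the Cantor set $W=C\times X\times Y$ by
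$$g_n(z,x,y)=\begin{cases}(g_nz,\ x,\ y)&n>0,\\ (g_nz,\ \ell_nx,\ \gamma_ny)&n<0,\\ (g_0z,\ \tau x,\ \sigma^{\kappa(x)}y)&n=0.\end{cases}$$

**Proof of part 2.** The action is free because it is free on $C$. The generators with $n>0$ force a closed invariant set to have the form $C\times S$. Those with $n<0$ then force $S$ to be empty or all of $X\times Y$. So the action is minimal.

Let $K$ be closed with $0\notin K$, and let $\Omega$ be the cocycle (4). Define
$$\Omega'(g_n,(z,x,y))=\begin{cases}0&n>0,\\ \Omega(\gamma_n,y)&n<0,\\ \Omega(\sigma^{\kappa(x)},y)&n=0.\end{cases}$$
Since the $g_n$ are free generators, this extends uniquely to a cocycle for $\mathbb F_\infty\curvearrowright W$. We impose (1) on a probability measure $\eta$ on $W$ in three steps.

- By Lemma 2(b), condition (1) holds for all $g_n$ with $n>0$ exactly when $\eta=m_C\times\eta'$ for some $\eta'$.

- It then holds for all $g_n$ with $n<0$ exactly when $\eta'$ is $\beta$-conformal for $\Lambda\times N\curvearrowright X\times Y$, with the zero cocycle on $X$ and $\Omega$ on $Y$. By Lemma 2(c), this means $\eta'=m_X\times\mu_\beta$.

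- For $\eta=m_C\times m_X\times\mu_\beta$, apply (5) and (6) on each of the three sets where $\kappa$ is constant. This gives
$$\eta(g_0B)=\int_B\Bigl(\frac{\varphi(\beta)}2\Bigr)^{\kappa(x)}e^{\beta\Omega'(g_0,(z,x,y))}\,d\eta(z,x,y).$$
So (1) holds for $g_0$ exactly when $\varphi(\beta)=2$, that is, when $\beta\in K$.

Thus there is exactly one $\beta$-conformal measure if $\beta\in K$, and none otherwise. Since the action is free, Lemma 1 completes the proof. ∎

## Appendix: subexponential growth

The companion result [CV, Theorem A] is not needed above, but it too has a short proof. We use the weighted orbit measures of [CV], where the ideas are credited in part to work with Thomsen, and we avoid the reduction to ergodic measures.

**Proposition 5.** *If every finitely generated subgroup of $G$ has subexponential growth, then the KMS spectrum of every cocycle for an action $G\curvearrowright X$ is $\{0\}$, $[0,\infty)$, $(-\infty,0]$ or $\mathbb R$.*

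*Proof.* We show that the spectrum contains $0$ and is stable under multiplication by every $c>0$. By Lemma 1 and weak\* compactness, it is the intersection of the spectra for the finitely generated subgroups. So assume that $G$ is finitely generated, with word length $|\cdot|$. Then $\sum_ge^{-s|g|}<\infty$ for all $s>0$.

A number $\beta$ lies in the spectrum if, for each $\varepsilon>0$, there is $x\in X$ such that the measure
$$\sum_{g\in G}e^{\beta\Omega(g,x)-\varepsilon|g|}\,\delta_{gx}$$
is finite. Indeed, its normalization satisfies (1) for each $h\in G$ up to a factor between $e^{-\varepsilon|h|}$ and $e^{\varepsilon|h|}$, so any weak\* limit point as $\varepsilon\to0$ is $\beta$-conformal. This criterion applies to $\beta=0$.

Now let $\mu$ be $\beta$-conformal, let $c,\varepsilon>0$, and put $s=\varepsilon/(c+1)$. By (1),
$$\int\sum_ge^{\beta\Omega(g,x)-s|g|}\,d\mu(x)=\sum_ge^{-s|g|}<\infty.$$
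So there are $x$ and $M$ with $\beta\Omega(g,x)\le s|g|+M$ for all $g$. Then $c\beta\,\Omega(g,x)-\varepsilon|g|\le cM-s|g|$, and the criterion applies to $c\beta$. ∎
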